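\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\LL{\mathbb L}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\indic{\mathbf 1}
\def\div{\mathop{\rm div}\nolimits}

\begin{document}
\title[Stochastic Navier-Stokes equations by a stopped iteration]{The stochastic Navier-Stokes equations in $L^p(\RR^3)$\\ by a stopped Picard iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kukavica, Wang, and Xu on local strong solutions in $L^p(\RR^3)$, $p>3$, of the stochastic Navier-Stokes equations with multiplicative noise, including pathwise uniqueness and the energy inequality. The solution is the sum of a geometrically convergent series, obtained by stopping the increments of the Picard iteration. The equation is neither truncated nor regularized. The proof uses only a local Lipschitz bound on the noise, and it also gives existence for $p=3$.
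\end{abstract}
\maketitle

\section{Introduction}\label{sec01}
This paper concerns the stochastic Navier-Stokes equations (SNSE)
\begin{align}
\begin{split}
&\partial_t u-\Delta u+\cP((u\cdot\nabla)u)=\sigma(u)\dot W(t),\\
&\div u=0
\end{split}
\label{EQ01}
\end{align}
on $\RR^3$, with the initial condition
\begin{equation}
u|_{t=0}=u_0.
\label{EQ02}
\end{equation}
The datum $u_0\in L^p(\Omega;L^p(\RR^3))$ is divergence-free, $\cP$ is the Leray projector, and $W$ is a cylindrical Wiener process.

The study of the SNSE goes back to Bensoussan and Temam~\cite{BeT}. For multiplicative noise, local strong solutions in Hilbert spaces were constructed by Glatt-Holtz and Ziane~\cite{GZ} and by Kim~\cite{Ki}. The deterministic $L^p$ theory~\cite{FJR,K} was carried over to additive noise in~\cite{FRS,MoS}. Multiplicative noise and $L^p$ data on the torus were treated in~\cite{KXZ} for $p>5$, in~\cite{KX1} for $p>3$, and in~\cite{KX2,AKX} for $p=3$. Agresti and Veraar~\cite{AV1,AV2} developed a theory in critical Besov spaces, based on stochastic maximal regularity.

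The result that we reprove is due to Kukavica, Wang, and Xu~\cite[Theorem~2.1]{KWX}. It gives, for $p>3$ and a superlinear noise, a unique local strong solution in $L^p(\RR^3)$ together with an energy inequality. Their proof regularizes the equation, multiplies the nonlinear terms by a cut-off, and solves the resulting system by two nested iterations. The regularization is then removed by means of an $L^2$ estimate and a Cauchy argument, and the cut-off by a decomposition of the probability space. Podder and Kumar~\cite{PK1} follow the same scheme for a tamed equation with jumps. In the later paper~\cite{PK2}, which is the closest to ours in method, they take $p=3$ and a noise that is globally Lipschitz on $L^3$. There they cut off the accumulated $L^5_{t,x}$ norm, use stochastic integration in Banach spaces, and solve the truncated equation by a contraction. Cut-offs of an accumulated norm were used earlier by de Bouard and Debussche~\cite{BD}.

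The present proof has no auxiliary nonlinear equation, and it uses only real-valued stochastic integrals. It rests on two observations. The first is that the single norm of $L^{2p}_tL^{3p/2}_x$ is enough. It is controlled by the $L^p$ energy, it controls the convective term and the noise through the same quadratic estimate, and it tends to zero with the length of the time interval, however large the datum is. The second is that the Picard iteration converges if each \emph{increment} of the forcing is switched off as soon as the two iterates that define it cease to be small in this norm. The increments then decay geometrically on a deterministic time interval. The sum of their norms is a continuous process starting from zero, so there is a positive stopping time before which nothing has been switched off. Up to that time, the series telescopes and its sum solves~\eqref{EQ01}.

Several ingredients come from earlier work. The energy functional and the linear estimate in Section~\ref{sec03} are those of~\cite[Theorem~4.1]{KXZ} and~\cite[Theorem~3.1]{KWX}; we give a complete proof in the form needed here. Iteration in space-time Lebesgue norms is classical~\cite{FJR}. Summable differences were used to obtain a positive limiting stopping time in~\cite{GZ}, and again in~\cite{KWX}. Solutions were built as infinite series in~\cite{KX2,AKX}, where the datum is decomposed and each term solves a truncated nonlinear system. In our series, each term solves a linear heat equation.

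We assume that $\sigma$ maps the divergence-free fields of $L^p\cap L^{3p/2}$ to divergence-free elements of the space $\LL^p$ defined in Section~\ref{sec02}, and that on these fields
\begin{equation}
\|\sigma(u)-\sigma(v)\|_{\LL^p}\le L\bigl(1+\|u\|_{3p/2}+\|v\|_{3p/2}\bigr)\|u-v\|_{3p/2}
\label{EQ03}
\end{equation}
for a constant $L$. In~\cite{KWX}, the map $\sigma$ also preserves the divergence-free condition, and the hypotheses are
\begin{align}
\begin{split}
&\|\sigma(u)\|_{\LL^p}\le C(\|u\|_{(3p/2)-}^2+1),\qquad
\|\nabla\sigma(u)\|_{\LL^p}\le C(\|u\|_{3p/2}^2+1),\\
&\|\sigma(u)-\sigma(v)\|_{\LL^p}\le C\|(|u|+|v|)^{1/2}|u-v|\|_p,
\end{split}
\label{EQ04}
\end{align}
along with a growth bound in $L^2$. These imply our assumption. The first inequality gives $\sigma(u)\in\LL^p$, and by H\"older's inequality the right side of the last one is at most $C\||u|+|v|\|_{3p/2}^{1/2}\|u-v\|_{3p/2}$. The bound on $\nabla\sigma$ and the $L^2$ bound are not needed.

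Section~\ref{sec02} contains the notation, the main result (Theorem~\ref{T01}), and two elementary inequalities. Section~\ref{sec03} treats the linear equation. The iteration and the uniqueness argument are in Section~\ref{sec04}.

\section{Preliminaries and Main Results}\label{sec02}
\subsection{Basic Notation}
Throughout, $p\ge3$ is fixed, and $C$ is a constant that depends only on $p$ and may change from line to line. We write $\|\cdot\|_m$ for the norm of $L^m=L^m(\RR^3)$ and $(\cdot,\cdot)$ for the pairing of functions on $\RR^3$. Recall that $\cP$ is bounded on $L^m$ for $1<m<\infty$. The space $\LL^p$ consists of the sequences $g=(g_k)_{k\geq1}$ of vector fields for which $|g|=(\sum_k|g_k|^2)^{1/2}$ belongs to $L^p$, with the norm $\|g\|_{\LL^p}=\||g|\|_p$. For a matrix field $f$, we put $(\div f)_j=\sum_i\partial_if_{ij}$. A pair $(f,g)$ is called divergence-free if $\div f$ and all the $g_k$ are.

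We work with the spaces
\[
X_t=L^{2p}(0,t;L^{3p/2}),\qquad Z_t=L^p(0,t;L^{3p/4}\times\LL^p)
\]
and with the energy
\[
\cE_t(u)=\sup_{0\le s\le t}\|u(s)\|_p^p+\sum_j\int_0^t\!\!\int_{\RR^3}|\nabla(|u_j|^{p/2})|^2\,dx\,ds.
\]
The two nonlinear terms of~\eqref{EQ01} are collected in the divergence-free pair
\[
N(u)=(F(u),\sigma(u)),\qquad F_{ij}(u)=-(\cP(u_iu))_j.
\]

\subsection{Preliminaries on stochastic analysis and the main result}
Fix a stochastic basis $(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ satisfying the usual conditions, and let $W=(W_k)_{k\ge1}$ be a sequence of independent $(\cF_t)$-Brownian motions. All initial data are $\cF_0$-measurable, and all processes are progressively measurable. We abbreviate $\|u\|_{L^p_\omega Y}=(\EE\|u\|_Y^p)^{1/p}$. The Burkholder-Davis-Gundy (BDG) inequality is used in the form $\EE\sup_{t\le T}|m(t)|\le C\EE\langle m\rangle_T^{1/2}$, for real continuous local martingales with $m(0)=0$.

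Let $\tau$ be a bounded stopping time. We say that $u$ solves
\begin{equation}
\partial_tu=\Delta u+\div f+g\dot W(t),\qquad u|_{t=0}=u_0
\label{EQ05}
\end{equation}
on $[0,\tau]$ if its paths lie in $C([0,\tau];L^p)$ and if, for every $\phi\in C_c^\infty(\RR^3;\RR^3)$, almost surely,
\begin{equation}
(u(t),\phi)=(u_0,\phi)+\int_0^t\bigl((u,\Delta\phi)-(f,\nabla\phi)\bigr)\,ds+\sum_k\int_0^t(g_k,\phi)\,dW_k,\qquad 0\le t\le\tau.
\label{EQ06}
\end{equation}

\begin{definition}[Local strong solution]\label{D01}
Let $\tau$ be a bounded stopping time with $\PP(\tau>0)=1$, and let $u$ be divergence-free. We call $(u,\tau)$ a local strong solution of \eqref{EQ01}--\eqref{EQ02} if $\sigma(u)\in L^2(0,\tau;\LL^p)$ almost surely and $u$ solves~\eqref{EQ05} on $[0,\tau]$ with $(f,g)=N(u)$.
\end{definition}

An unbounded stopping time is to be replaced by $\tau\wedge T$, with $T$ arbitrary. The condition on $\sigma(u)$ is the usual one for the existence of the It\^o integral in $L^p$. It is not spelled out in~\cite{KWX}, where uniqueness is proved among solutions of finite energy. By Lemma~\ref{L01} below, all such solutions satisfy it.

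\begin{Theorem}\label{T01}
Let $p\ge3$, let $u_0\in L^p(\Omega;L^p(\RR^3))$ be divergence-free, and assume~\eqref{EQ03}. Then \eqref{EQ01}--\eqref{EQ02} has a local strong solution $(u,\tau)$ such that
\begin{equation}
\EE\biggl[\sup_{0\le s\le\tau}\|u(s)\|_p^p+\sum_j\int_0^\tau\!\!\int_{\RR^3}|\nabla(|u_j|^{p/2})|^2\,dx\,ds\biggr]\le C\,\EE\bigl[\|u_0\|_p^p+1\bigr],
\label{EQ07}
\end{equation}
where $C$ depends only on $p$. If $p>3$, it is pathwise unique: every local strong solution $(v,\eta)$ satisfies
\[
\PP\bigl(u(t)=v(t)\text{ for all }t\in[0,\tau\wedge\eta]\bigr)=1.
\]
If $p=3$, the same holds provided $\cE_\eta(v)<\infty$ almost surely.
\end{Theorem}

\subsection{Auxiliary results}
For $v,w\in X_T$ and $t\le T$, let
\[
\lambda_{v,w}(t)=\int_0^t\bigl(1+\|v\|_{3p/2}+\|w\|_{3p/2}\bigr)^{2p}\,ds.
\]

\begin{Lemma}\label{L01}
For every $u\in C([0,T];L^p)$, we have
\begin{equation}
\int_0^T\|u\|_{3p}^p\,ds+\|u\|_{X_T}^p\le C\cE_T(u).
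\label{EQ08}
\end{equation}
If $v,w\in C([0,T];L^p)\cap X_T$ are divergence-free and $0\le\alpha\le\beta\le T$, then
\begin{equation}
\|\indic_{(\alpha,\beta]}(N(v)-N(w))\|_{Z_T}\le\Lambda\bigl(\lambda_{v,w}(\beta)-\lambda_{v,w}(\alpha)\bigr)^{1/(2p)}\|v-w\|_{X_\beta},
\label{EQ09}
\end{equation}
where $\Lambda>0$ depends only on $p$ and $L$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L01}]
The Sobolev inequality gives $\|u_j\|_{3p}^p=\||u_j|^{p/2}\|_6^2\le C\|\nabla(|u_j|^{p/2})\|_2^2$, and H\"older's inequality gives $\|u\|_{3p/2}^{2p}\le\|u\|_p^p\|u\|_{3p}^p$. Integrating both in time proves~\eqref{EQ08}. Next, by~\eqref{EQ03}, H\"older's inequality, and the boundedness of $\cP$ on $L^{3p/4}$,
\[
\|N(v)-N(w)\|_{L^{3p/4}\times\LL^p}\le\Lambda\bigl(1+\|v\|_{3p/2}+\|w\|_{3p/2}\bigr)\|v-w\|_{3p/2}.
\]
The Cauchy-Schwarz inequality in time then yields~\eqref{EQ09}.
\end{proof}

If $v$ and $w$ are processes with such paths, they are progressively measurable in $L^p\cap L^{3p/2}$, being limits of their mollifications. (We set them to zero on the null set of times at which they are not in $L^{3p/2}$.) Hence $N(v)$ is progressively measurable, and $\|v\|_{X_t}$ and $\lambda_{v,w}(t)$ are continuous adapted processes.

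\section{Stochastic heat equation in the whole space}\label{sec03}
\begin{Theorem}\label{T02}
Let $T>0$, $u_0\in L^p(\Omega;L^p)$, $f\in L^p(\Omega;L^p(0,T;L^{3p/4}))$, and $g\in L^p(\Omega;L^2(0,T;\LL^p))$. Then~\eqref{EQ05} has a solution $u=S(u_0,(f,g))$ on $[0,T]$, which is linear in the data and satisfies
\begin{equation}
\EE\,\cE_T(u)\le C\,\EE\bigl[\|u_0\|_p^p+A\bigr],\qquad
A=T^{(p-3)/2}\|f\|_{L^p(0,T;L^{3p/4})}^p+\|g\|_{L^2(0,T;\LL^p)}^p.
\label{EQ10}
\end{equation}
If $\rho\le T$ is a stopping time, then every solution on $[0,\rho]$ coincides there with $u$, almost surely. If $u_0$ and $(f,g)$ are divergence-free, so is $u$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{T02}]
The components of~\eqref{EQ05} decouple, so for the existence and for~\eqref{EQ10} we may take $u$ scalar. Suppose first that the data are elementary. By this we mean that only finitely many $g_k$ are nonzero, that $u_0$ is a finite sum of terms $\xi\phi(x)$, and that the $g_k$ and the components of $f$ are finite sums of terms $\xi\indic_{(a,b]}(t)\phi(x)$. Here $\phi\in C_c^\infty$, and $\xi$ is bounded and $\cF_0$- or $\cF_a$-measurable, respectively. Put
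\[
M(t)=\sum_k\int_0^tg_k\,dW_k,\qquad
u(t)=M(t)+e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}(\Delta M+\div f)\,ds.
\]
Then $u$ is adapted and solves~\eqref{EQ05} at every point $x$. Its Schwartz seminorms, maximized over $[0,T]$, have finite moments of all orders. We may therefore apply It\^o's formula to $|u(t,x)|^p$, integrate in $x$ using the stochastic Fubini theorem, and integrate by parts. This gives
\[
\|u(t)\|_p^p=\|u_0\|_p^p+p(p-1)\int_0^t\!\!\int_{\RR^3}|u|^{p-2}\Bigl(\tfrac12|g|^2-f\cdot\nabla u-|\nabla u|^2\Bigr)\,dx\,ds+m(t),
\]
where $m(t)=p\sum_k\int_0^t(|u|^{p-2}u,g_k)\,dW_k$. Write $\cE=\cE_T(u)$. Since $2|f\cdot\nabla u|\le|f|^2+|\nabla u|^2$ and $p^2|u|^{p-2}|\nabla u|^2=4|\nabla(|u|^{p/2})|^2$, we obtain
\[
\cE\le2\|u_0\|_p^p+C\int_0^T\!\!\int_{\RR^3}|u|^{p-2}(|f|^2+|g|^2)\,dx\,ds+2\sup_{t\le T}|m(t)|.
\]
By H\"older's inequality in space and in time, and by~\eqref{EQ08},
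\begin{align*}
\int_0^T\!\!\int_{\RR^3}|u|^{p-2}(|f|^2+|g|^2)\,dx\,ds
&\le\int_0^T\Bigl(\|u\|_p^{p-3}\|u\|_{3p}\|f\|_{3p/4}^2+\|u\|_p^{p-2}\|g\|_{\LL^p}^2\Bigr)\,ds\\
&\le C\cE^{1-2/p}A^{2/p}.
\end{align*}
By Minkowski's and H\"older's inequalities,
\[
\langle m\rangle_T\le p^2\int_0^T\|u\|_p^{2p-2}\|g\|_{\LL^p}^2\,ds\le p^2\cE^{2-2/p}A^{2/p}.
\]
The BDG and Young inequalities now yield
\[
\EE\,\cE\le C\,\EE\bigl[\|u_0\|_p^p+\cE^{1-2/p}A^{2/p}+\cE^{1-1/p}A^{1/p}\bigr]\le\tfrac12\EE\,\cE+C\,\EE\bigl[\|u_0\|_p^p+A\bigr].
\]
As $\EE\,\cE$ is finite, \eqref{EQ10} follows.

Elementary data are dense in the spaces of the statement. By linearity and~\eqref{EQ10}, the solutions $u_n$ for an approximating sequence converge in $L^p(\Omega;C([0,T];L^p))$. Their limit $u$ satisfies~\eqref{EQ06}, where the stochastic term converges by the BDG inequality. Along a subsequence, almost surely, $u_n\to u$ in $C([0,T];L^p)$, and thus $|u_n|^{p/2}\to|u|^{p/2}$ in $L^2((0,T)\times\RR^3)$. The Dirichlet integral is lower semicontinuous under this convergence, so $\cE_T(u)\le\liminf_n\cE_T(u_n)$. Fatou's lemma gives~\eqref{EQ10}.

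Finally, a weak solution in $L^\infty(0,\rho;W^{-1,p})$ of the homogeneous heat equation with zero datum vanishes, because its spatial mollifications are bounded classical solutions. We apply this fact for almost every $\omega$, using a countable dense set of test functions in~\eqref{EQ06}. Applied to the difference of two solutions, it gives uniqueness. Applied to $\div u$, it gives the last assertion.
\end{proof}

Since $Z_T$ controls $g$ in $L^2(0,T;\LL^p)$, the estimates \eqref{EQ08} and~\eqref{EQ10} show that $u=S(u_0,h)$ satisfies
\begin{equation}
\|u\|_{L^p_\omega X_T}+\bigl(\EE\,\cE_T(u)\bigr)^{1/p}\le K\bigl(\|u_0\|_{L^p_\omega L^p}+\|h\|_{L^p_\omega Z_T}\bigr),
\label{EQ11}
\end{equation}
where $K$ depends only on $p$ and $\max\{T,1\}$.

\section{Local existence of a strong solution}\label{sec04}
In this section, we assume the hypotheses of Theorem~\ref{T01}. Given $T$, we set
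\[
\epsilon=\frac1{2K\Lambda},
\]
with $\Lambda$ from~\eqref{EQ09} and $K$ from~\eqref{EQ11}.

\begin{Lemma}\label{L02}
There is a local strong solution $(u,\tau)$ of \eqref{EQ01}--\eqref{EQ02} satisfying~\eqref{EQ07}.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L02}]
Let $T=(1+\|\sigma(0)\|_{\LL^p}^p)^{-1}$, so that $K$ depends only on $p$ and $\|N(0)\|_{Z_T}\le1$. Starting from $u^{(0)}=0$ and $h_0=N(0)$, define for $n\ge1$
\begin{align*}
u^{(n)}&=S(u_0,h_0+\dots+h_{n-1}),\\
\tau_n&=T\wedge\inf\bigl\{t:\lambda_{u^{(n)},u^{(n-1)}}(t)\ge\epsilon^{2p}\bigr\},\\
h_n&=\indic_{(0,\tau_n]}\bigl(N(u^{(n)})-N(u^{(n-1)})\bigr).
\end{align*}
By~\eqref{EQ09},
\[
\|h_n\|_{L^p_\omega Z_T}\le\frac1{2K}\|u^{(n)}-u^{(n-1)}\|_{L^p_\omega X_T}.
\]
Thus each step is well defined and, by Theorem~\ref{T02}, produces a divergence-free process. Since $u^{(1)}=S(u_0,h_0)$ and $u^{(n+1)}-u^{(n)}=S(0,h_n)$ for $n\ge1$, the estimate~\eqref{EQ11} and induction give
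\begin{equation}
\|h_n\|_{L^p_\omega Z_T}\le2^{-n}R,\qquad\|u^{(n+1)}-u^{(n)}\|_{L^p_\omega X_T}\le2^{-n}KR,\qquad n\ge0,
\label{EQ12}
\end{equation}
where $R=\|u_0\|_{L^p_\omega L^p}+1$. Hence $h=\sum_{n\ge0}h_n$ converges in $L^p_\omega Z_T$. Let $u=S(u_0,h)$. By~\eqref{EQ11}, we have $u^{(n)}\to u$ in $L^p_\omega X_T$ and
\begin{equation}
\EE\,\cE_T(u)\le(3KR)^p\le C\,\EE\bigl[\|u_0\|_p^p+1\bigr].
\label{EQ13}
\end{equation}

It remains to show that $h=N(u)$ up to a positive stopping time. Consider
\[
\Sigma(t)=\sum_{n\ge0}\|u^{(n+1)}-u^{(n)}\|_{X_t}.
\]
By~\eqref{EQ12}, $\Sigma(T)<\infty$ almost surely. The terms are continuous and nondecreasing in $t$, so the series converges uniformly on $[0,T]$. Therefore, $\Sigma$ is a continuous adapted process with $\Sigma(0)=0$, and the stopping time
\[
\tau=T\wedge\inf\bigl\{t:t^{1/(2p)}+2\Sigma(t)\ge\epsilon\bigr\}
\]
is positive almost surely. For $t<\tau$ and every $n\ge1$,
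\[
\lambda_{u^{(n)},u^{(n-1)}}(t)^{1/(2p)}\le t^{1/(2p)}+\|u^{(n)}\|_{X_t}+\|u^{(n-1)}\|_{X_t}\le t^{1/(2p)}+2\Sigma(t)<\epsilon,
\]
and so $\tau\le\tau_n$. Consequently, the partial sums of $h$ telescope on $(0,\tau]$:
\[
h_0+\dots+h_n=N(u^{(n)}).
\]
Along a subsequence, almost surely, the left side tends to $h$ in $Z_T$ and $u^{(n)}\to u$ in $X_T$. By~\eqref{EQ09}, the right side then tends to $N(u)$ in $Z_T$. Thus $h=N(u)$ almost everywhere on $(0,\tau]$, which means that $(u,\tau)$ is a local strong solution. The bound~\eqref{EQ07} follows from~\eqref{EQ13}.
\end{proof}

The same two estimates give uniqueness.

\begin{Theorem}\label{T03}
Let $(u,\tau)$ and $(v,\eta)$ be local strong solutions of \eqref{EQ01}--\eqref{EQ02}, and let $\zeta=\tau\wedge\eta$. If $u,v\in X_\zeta$ almost surely, then $u=v$ on $[0,\zeta]$ almost surely.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{T03}]
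Let $T$ be a deterministic bound for $\zeta$, and define
\[
\rho_k=\zeta\wedge\inf\bigl\{t\le\zeta:\lambda_{u,v}(t)\ge k\epsilon^{2p}\bigr\},\qquad k\ge0.
\]
Almost surely, $\rho_k=\zeta$ for all large $k$. It is therefore enough to show, by induction from $\rho_0=0$, that $w=u-v$ vanishes on $[0,\rho_k]$. If this holds for some $k$, then $w$ solves~\eqref{EQ05} on $[0,\rho_{k+1}]$ with zero datum and with the forcing
\[
h=\indic_{(\rho_k,\rho_{k+1}]}(N(u)-N(v)).
\]
The number $b=(\EE\|w\|_{X_{\rho_{k+1}}}^p)^{1/p}$ is finite, since $\|w\|_{X_t}^{2p}\le\lambda_{u,v}(t)$. By~\eqref{EQ09}, we have $\|h\|_{L^p_\omega Z_T}\le\Lambda\epsilon b$. Theorem~\ref{T02} shows that $w=S(0,h)$ on $[0,\rho_{k+1}]$, and~\eqref{EQ11} gives $b\le K\Lambda\epsilon b=b/2$. Hence $b=0$, and $w$ vanishes on $[0,\rho_{k+1}]$ by continuity.
\end{proof}

By~\eqref{EQ08}, Theorem~\ref{T03} already covers all solutions of finite energy, which is the uniqueness class of~\cite[Theorem~5.4]{KWX}. The next lemma serves only to remove this restriction. Its proof is a standard linearization argument from the deterministic theory.

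\begin{Lemma}\label{L03}
If $p>3$, then every local strong solution $(v,\eta)$ satisfies $v\in X_\eta$ almost surely.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L03}]
Let $\rho=\eta\wedge\inf\{t\le\eta:\int_0^t\|\sigma(v)\|_{\LL^p}^2\,ds\ge n\}$. Almost surely, $\rho=\eta$ for large $n$, so it suffices to prove that $v\in X_\rho$. By Theorem~\ref{T02} and~\eqref{EQ08}, the process $z=S(u_0,(0,\indic_{(0,\rho]}\sigma(v)))$ has paths in $C([0,\rho];L^p)\cap X_\rho$. Fix $\omega$ outside a null set, and consider the linear operator
\[
Bw(t)=-\sum_i\int_0^t\partial_ie^{(t-s)\Delta}\cP(v_iw)\,ds,\qquad0\le t\le\rho.
\]
Let $r\in\{p,3p/2\}$ and $1/q=1/p+1/r$. The heat kernel bound $\|\nabla e^{t\Delta}\phi\|_r\le Ct^{-\gamma}\|\phi\|_q$ holds with $\gamma=1/2+3/(2p)<1$, and so
\[
\|Bw(t)\|_r\le C\sup_{s\le\rho}\|v(s)\|_p\int_0^t(t-s)^{-\gamma}\|w(s)\|_r\,ds.
\]
Both $v-z$ and $Bv$ are bounded in $L^p$ and solve the heat equation with zero datum and forcing $\div F(v)$. As at the end of the proof of Theorem~\ref{T02}, they coincide; that is, $v=z+Bv$. By Young's convolution inequality, if $\mu$ is large, then $B$ has operator norm at most $1/2$ with respect to $\|e^{-\mu t}w\|_{L^{2p}(0,\rho;L^r)}$, for both values of $r$. The choice $r=p$ shows that $v=\sum_{k\ge0}B^kz$. The choice $r=3p/2$ shows that this series converges in $X_\rho$.
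\end{proof}

\begin{proof}[Proof of Theorem~\ref{T01}]
Lemma~\ref{L02} provides a solution $(u,\tau)$ satisfying~\eqref{EQ07}, and $u\in X_\tau$ almost surely by~\eqref{EQ08}. A second solution $(v,\eta)$ belongs to $X_\eta$ almost surely, by Lemma~\ref{L03} if $p>3$ and by~\eqref{EQ08} if $\cE_\eta(v)<\infty$. Theorem~\ref{T03} then gives $u=v$ on $[0,\tau\wedge\eta]$.
\end{proof}

\end{document}
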